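\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjb}{Conjecture 2b}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
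\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lct}{lct}

\begin{document}

\title[Logbig positive parts are semiample]{Logbig positive parts on log canonical pairs are semiample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a big divisor on an LC pair $(X,\D)$, with $aD-(K_X+\D)$ nef for some $a\geq 0$. We prove, in every dimension, Cacciola's conjecture that the positive part of a birational Zariski decomposition of $D$ is semiample if it is logbig. We then remove the assumption that a decomposition exists, and we extend the finite generation from $R(X,D)$ to all its logbig saturated subalgebras.
\end{abstract}
\maketitle

\section{Introduction}

Let $(X,\D)$ be a complex projective pair with $\D$ effective. We are concerned with the finite generation of
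$$R(X,D)=\bigoplus_{m\geq 0}H^0(X,\cO_X(\lfloor mD\rfloor))$$
for a $\Q$-Cartier divisor $D$ with the following two properties:
\begin{description}
\item[A] $D$ is big;
\item[B] $M:=aD-(K_X+\D)$ is nef for a rational number $a\geq 0$.
\end{description}
For KLT pairs the ring is finitely generated by \cite{BCHM10}. For log canonical (LC) pairs this fails already on surfaces, and some positivity along the LC centers is needed.

Cacciola \cite{Cac} proposed two conditions of this kind. His Conjecture 1 asks that no LC center lie in the augmented base locus $\B_+(D)$, and it was proved by Birkar and Hu \cite{BH14a}. The second condition involves a $\Q$-CKM Zariski decomposition $D=P+N$. This means that $P$ and $N$ are $\Q$-Cartier, $P$ is nef, $N$ is effective, and $H^0(mP)=H^0(mD)$ for sufficiently divisible $m$. A divisor is \emph{logbig} if it is big and remains big on every LC center.

\begin{conjb}[\cite{Cac}]
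Let $(X,\D)$ be LC, with $\D$ effective, and let $D$ satisfy \textbf{\emph{A}} and \textbf{\emph{B}}. Let $f\colon Z\to X$ be a birational morphism, write $K_Z+\D_Z=f^*(K_X+\D)$, and let $f^*D=P+N$ be a $\Q$-CKM Zariski decomposition. If $P$ is logbig for $(Z,\D_Z)$, then $P$ is semiample.
\end{conjb}

The case $f=\mathrm{id}$ is Conjecture 2 of \cite{Cac}. That paper proves Conjecture 2 for DLT pairs, by means of \cite[Theorem 5.1]{Fuj12}, and Conjecture 2b in dimension at most $3$. For $f=\mathrm{id}$ and $N=0$ the statement follows from the basepoint-free theorem of Reid--Fukuda type \cite{Amb03,Fuj16}. In Section \ref{s:2b} we prove the following:

\begin{theorem}[see Corollary \ref{c:2b}]\label{i:1}
Conjectures 2 and 2b hold in every dimension. Moreover, if $P$ is not assumed logbig, then $P$ is semiample if and only if it is semiample on the union of the LC centers of $(Z,\D_Z-aN)$ on which it is not big.
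\end{theorem}

One would like the Zariski decomposition to be a conclusion and not a hypothesis. Fix a very ample divisor $H$. If $D$ is nef, the restricted volume $\vol_{X|V}(D+\eps H)$ tends to $(D^{\dim V}\cdot V)$ as $\eps\to0$. In general its limit is a substitute for the self-intersection of the positive part on $V$.

\begin{theorem}[see Corollary \ref{c:complete}]\label{i:2}
Let $(X,\D)$ be LC, with $\D$ effective, and let $D$ satisfy \textbf{\emph{A}} and \textbf{\emph{B}}. Suppose that
$$\lim_{\eps\to0^+}\vol_{X|V}(D+\eps H)>0$$
for every LC center $V$. Then a birational pullback of $D$ has a $\Q$-CKM Zariski decomposition with semiample positive part, and $R(X,D)$ is finitely generated.
\end{theorem}

The hypothesis on $V$ is numerical. It holds if $V\not\subseteq\B_+(D)$, and it is strictly weaker than this condition (Example \ref{e:cone}).

Our main theorem goes further and allows incomplete linear series. A graded subalgebra $R\subseteq R(X,D)$ is \emph{saturated} if it contains every section whose orders of vanishing fall short of the asymptotic ones of $R$ by less than the log discrepancies (Definition \ref{d:sat}). This is a valuative LC form of Shokurov's asymptotic saturation \cite{Sho03}, which was also studied in \cite{Amb05,Amb05b,Fuj12}. The ring $R(X,D)$ is always saturated. Logbigness of $R$ is defined by limits of restricted volumes, as above (Definition \ref{d:logbig}).

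\begin{theorem}[see Theorem \ref{t:main}]\label{i:3}
Let $(X,\D)$ be LC, with $\D$ effective, and let $D$ satisfy \textbf{\emph{B}}. Then every logbig saturated subalgebra of $R(X,D)$ is finitely generated.
\end{theorem}

Here the positive part of $R$ is a priori only a limit of divisors on higher and higher models, and the base locus of $R$ could a priori contain all the LC centers. One of the steps is a classification of the big saturated subalgebras, which needs no positivity along the centers.

\begin{theorem}[see Theorem \ref{t:structure}]\label{i:4}
Let $(X,\D)$ and $D$ be as in Theorem \ref{i:3}, with $a>0$. A big subalgebra of $R(X,D)$ is saturated if and only if, in sufficiently divisible degrees $m$, it is defined by finitely many conditions $\ord_{E_i}(s)\geq mt_i$, where $t_i\in\Q_{>0}$ and $E_i$ is a prime divisor over $X$ of log discrepancy at most $1-at_i$.
\end{theorem}

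Let us compare these statements with more recent work. For $a>0$ the ring $R(X,D)$ is, up to truncation, the canonical ring of the generalized pair $(X,\D+M)$. Its finite generation is known when $M$ is ample \cite{HH20}, when the boundary contains an ample divisor \cite{TX24}, and when $M$ is nef and logbig \cite{Has22}. In our theorems $M$ is only nef. The relation between Zariski decompositions and minimal models is studied in \cite{BH14b,TX24}, and the preprints \cite{OAI26a,OAI26b} announce log abundance and the existence of minimal models for generalized LC $\Q$-pairs. For $a>0$ the latter provides a birational Zariski decomposition of $D$. It does not provide semiampleness, which can fail if $M\neq0$, and it does not address the case $a=0$ or subalgebras. Theorems \ref{i:1}--\ref{i:4} do not use these two preprints; we return to them in Section \ref{s:other}.

Section \ref{s:sub} contains the subadjunction used in Sections \ref{s:2b} and \ref{s:zero}. Theorem \ref{i:4} is proved in Section \ref{s:structure}. Section \ref{s:zero} reduces the case $a=0$ of Theorem \ref{i:3} to the case $a>0$, which is settled in Section \ref{s:mmp}. Section \ref{s:ex} contains examples.

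\section{Preliminaries}

\subsection{Notation and conventions}
Varieties are complex and projective, and birational models are normal. A \emph{pair} $(X,\D)$ is a normal variety with a $\Q$-divisor $\D$ such that $K_X+\D$ is $\Q$-Cartier. As in \cite{Cac}, $\D$ is effective only when we say so. We write $A_\D(E)$ for the log discrepancy of a prime divisor $E$ over $X$. The pair is LC if $A_\D\geq0$. Its LC centers are then the centers of the $E$ with $A_\D(E)=0$, and its \emph{strata} are $X$ and the LC centers. Unions of strata carry the reduced structure. The stable base locus of $D$ is $\B(D)$. ``For sufficiently divisible $m$'' means for all positive multiples of some positive integer. We sometimes omit pullbacks from the notation.

Let $V$ be smooth, $\Theta$ a $\Q$-divisor, $\fa$ a nonzero ideal sheaf and $c\geq0$. The multiplier sheaf $\cJ(\Theta;\fa^c)$ consists of the rational functions $g$ which locally satisfy
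$$\ord_F(g)+A_\Theta(F)>c\ord_F(\fa)$$
for all prime divisors $F$ over $V$. If $\Theta$ has simple normal crossing (SNC) support, then $\cJ(\Theta)=\cO_V(\lceil-\Theta\rceil)$. For other standard material we refer to \cite{KM98,Laz04,Nak04}, and for generalized pairs to \cite{BZ16}.

\subsection{Saturated algebras}\label{ss:sat}
Fix an LC pair $(X,\D)$ with $\D$ effective, a $\Q$-Cartier divisor $D$ and a rational number $a\geq0$. Subalgebras $R\subseteq R(X,D)$ are always graded. We call $R$ \emph{big} if $\C(X)$ is algebraic over the field of ratios of elements of $R$ of equal degree. We assume $R\neq\C$ and put
$$\sigma(E)=\inf\Big\{\frac{\ord_E(s)}{m}: m>0,\ 0\neq s\in R_m\Big\},\qquad A_R(E)=A_\D(E)+a\sigma(E).$$
If $D$ is big and $R=R(X,D)$, then $\sigma(E)$ is Nakayama's invariant $\sigma_E(D)$. It is continuous on the big cone and vanishes on nef and big divisors \cite[Chapter III]{Nak04}.

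\begin{definition}\label{d:sat}
The subalgebra $R$ is \emph{saturated} if, for sufficiently divisible $m$, the space $R_m$ contains every $s\in H^0(X,mD)$ for which there is $\theta\in[0,1)$ with
\begin{equation}\label{eq:sat}
\ord_E(s)\geq m\sigma(E)-\theta A_R(E)\quad\text{for all prime divisors $E$ over $X$}.
\end{equation}
\end{definition}

If $mD$ is Cartier and $m\geq a$, a rational section satisfying \eqref{eq:sat} has order greater than $-1$ along each prime divisor of $X$, so it is regular.

Since $R$ is a domain, it is finitely generated if and only if a truncation $R^{(k)}=\bigoplus_m R_{km}$ is. Replacing $(D,R,a)$ by $(kD,R^{(k)},a/k)$ changes neither $M$ nor $A_R$, and it preserves the notions defined in this section.

\subsection{Logbig algebras}
Fix a very ample divisor $H$ on $X$. For a finite set $\cS$ of prime divisors over $X$ and a rational $\eps>0$, consider the graded linear series
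$$R(\cS,\eps)_m=\{s\in H^0(X,m(D+\eps H)) : \ord_E(s)\geq m\sigma(E)\text{ for all }E\in\cS\},$$
where $m(D+\eps H)$ is Cartier. For a subvariety $V$ of dimension $d$ we put
$$\vol_V(R)=\inf_{\cS,\eps}\ \limsup_{m\to\infty}\frac{\dim\big(R(\cS,\eps)_m|_V\big)}{m^d/d!}.$$
This is at least the volume of the restricted series $R|_V$. In particular $\vol_X(R)>0$ if $R$ is big.

\begin{definition}\label{d:logbig}
The \emph{LC centers of $R$} are the centers on $X$ of the divisors $E$ with $A_R(E)=0$. We say that $R$ is \emph{logbig} if it is big and $\vol_V(R)>0$ for every LC center $V$ of $R$.
\end{definition}

Every LC center of $R$ is an LC center of $(X,\D)$, and the converse holds if $a=0$.

\begin{lemma}\label{l:complete}
If $D$ is big and $R=R(X,D)$, then $\vol_V(R)=\lim_{\eps\to0^+}\vol_{X|V}(D+\eps H)$.
\end{lemma}

\begin{proof}
The choice $\cS=\emptyset$ gives $\leq$. For the converse we may assume that the limit is positive. Then $V\not\subseteq\B(D+\eps H)$ for all $\eps>0$, so by continuity $\sigma(E)=0$ whenever the center of $E$ contains $V$.

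Fix $\cS$ and $\eps$, and discard the $E\in\cS$ with $\sigma(E)=0$. For some $l$ there is $h\in H^0(lH)$ vanishing on the centers of all $E\in\cS$ but not on $V$. Choose $\eps'<\eps/2$ with $\sigma_E(D+\eps'H)\geq\sigma(E)-\eps/2l$ for $E\in\cS$. Multiplication by $h^{m\eps/2l}$ and by a general section of $m(\eps/2-\eps')H$ maps $H^0(m(D+\eps'H))$ into $R(\cS,\eps)_m$, and it is injective on the restrictions to $V$.
\end{proof}

Logbigness will be used through the next two lemmas.

\begin{lemma}\label{l:psi}
Suppose $\vol_V(R)>0$ and let $\mu\colon V'\to V$ be a resolution. Every sufficiently small rational $\delta>0$ has the following property. Given $\cS$, given $\eps\leq\delta$, and for sufficiently divisible $k$, the base ideal $\fa$ of $R(\cS,\eps)_k$ does not vanish identically on $V$, and there is an effective $\Q$-divisor $\Psi\sim_\Q\mu^*(D-\delta H)$ such that
$$\ord_F(\Psi)\geq\frac{1+\delta}{k}\ord_F(\fa\cO_{V'})\quad\text{for all $F$ over $V'$}.$$
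\end{lemma}

\begin{proof}
The first assertion is clear, and we may assume $d=\dim V>0$. The series $R(\cS,\eps)|_V$ is birational, as it contains the products of $R(\cS,\eps/2)_m|_V$ with the sections of $m\eps H/2$. Let $V''\to V'$ be a resolution with $\fa\cO_{V''}=\cO_{V''}(-k\Phi)$, and put $L=D+\eps H-\Phi$. This divisor is nef. By Fujita approximation for graded linear series \cite[Theorem 3.5]{LM09}, we have $L^d\geq\frac12\vol_V(R)$ for sufficiently divisible $k$.

Fix $l>0$ with $lH-D$ ample. For $\eps\leq1$ we have $(L^{d-1}\cdot H)\leq(l+1)^{d-1}(H^d\cdot V)$. By Siu's inequality \cite[Theorem 2.2.15]{Laz04} there is $\tau>0$, independent of $\cS$, $\eps$ and $k$, such that $L-\tau H$ is big. If $\eps\leq\delta\leq\min\{1,\tau/(l+3)\}$, then
$$D-\delta H-(1+\delta)\Phi=(1+\delta)L-\delta D-\big((1+\delta)\eps+\delta\big)H$$
is big, hence $\Q$-linearly equivalent to some $Q\geq0$. The divisor $Q+(1+\delta)\Phi$ is the pullback of the required $\Psi$.
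\end{proof}

\begin{lemma}\label{l:abundant}
Let $p\colon Y\to X$ be birational, and let $F\geq0$ be a $\Q$-Cartier divisor on $Y$ with $\ord_E(F)\leq\sigma(E)$ for each of its components $E$. Let $S\subseteq Y$ be a subvariety whose image $V=p(S)$ satisfies $\vol_V(R)>0$. Then $S\not\subseteq\supp F$, and on a resolution of $S$ the divisor $p^*D-F$ has $\kappa=\kappa_\sigma=\dim V$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:psi}, with $\cS$ the set of components of $F$. Then $\fa\cO_Y\subseteq\cO_Y(-kF)$, so $S\not\subseteq\supp F$. Let $S'$ be a resolution of $S$ which maps to the blow-up of $V'$ along $\fa$. Since $F|_{S'}\geq0$, we have $\kappa_\sigma\leq\dim V$. The pullback of $\Psi$ to $S'$ is at least $F|_{S'}$. Hence $(p^*D-F-\delta p^*H)|_{S'}$ is $\Q$-effective, and $\kappa\geq\dim V$.
\end{proof}

\subsection{Results from the literature}

\begin{theorem}[Ambro, Fujino; {\cite[Theorems 5.6.2 and 5.7.3]{Fuj17}}]\label{t:AF}
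Let $Y$ be smooth, let $\Theta$ be a $\Q$-divisor with SNC support and coefficients in $[0,1]$, and let $f\colon Y\to Z$ be a morphism. Let $L$ be a Cartier divisor with $L-(K_Y+\Theta)\sim_\Q f^*Q$.
\begin{enumerate}[(i)]
\item Every associated point of $R^qf_*\cO_Y(L)$ is the generic point of the image of a stratum of $(Y,\Theta)$.
\item If $Q$ is nef, and big on the image of every stratum, then $H^p(Z,R^qf_*\cO_Y(L))=0$ for $p>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{Fuj22}}]\label{t:cbf}
Let $(T,B_T)$ be a possibly reducible SNC pair, with rational coefficients at most $1$. Let $g\colon T\to V$ be a morphism onto a normal variety such that $g_*\cO_T=\cO_V$ and every component of every intersection of components of $T$ dominates $V$. Suppose that $K_T+B_T\sim_\Q g^*Q$ and that $g_*\cO_T(\lceil-B_T^{<1}\rceil)$ has rank one. Then there are a resolution $\mu\colon V'\to V$, a $\Q$-divisor $B'$ with SNC support and a nef $\Q$-divisor $M'$ such that $K_{V'}+B'+M'\sim_\Q\mu^*Q$ and
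\begin{equation}\label{eq:disc}
A_{B'}(F)=\min\{A_T(E)/e : \ord_E|_{\C(V)}=e\ord_F,\ e>0\}
\end{equation}
for all $F$ over $V$. Here $E$ runs over the prime divisors over the components $T_j$ of $T$, and $A_T(E)$ is the log discrepancy with respect to $(K_T+B_T)|_{T_j}$.
\end{theorem}

Formula \eqref{eq:disc} says that the discriminant b-divisor is determined by $B'$. In the next statement generalized pairs have effective rational boundary and rational nef part.

\begin{theorem}\label{t:mmp}
\begin{enumerate}[(i)]
\item {\upshape\cite[Theorem 1.1]{Bir12}} Let $Y\to X$ be birational and let $(Y,\Gamma+N)$ be LC, with $\Gamma,N\geq0$, $N$ $\Q$-Cartier and $K_Y+\Gamma+N\sim_{\Q,X}0$. Then $(Y,\Gamma)$ has a log canonical model over $X$.
\item {\upshape\cite[Theorem 3.15]{Has22}} Consider an MMP with scaling of an ample divisor for a generalized DLT pair $(Y,\Gamma+M)$. It cannot be infinite if the scaling numbers tend to $0$ and infinitely many of the divisors $K_{Y_i}+\Gamma_i+M_i$ are log abundant, that is, abundant on $Y_i$ and on all generalized LC centers.
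\item {\upshape\cite[Theorem A and Section 2.2]{TX24}} If a DLT blow-up of a generalized LC pair has a minimal model, then some MMP for the pair itself terminates.
\item {\upshape(\cite[Section 4]{Bir21}; see also \cite[Theorem 1.10]{Fil18})} Fix $n,p$ and a DCC set $I$. Let $(Y,\Gamma)$ run over the LC pairs of dimension $n$ with $\Gamma\geq0$ and coefficients in $I$, and let $M$ be nef with $pM$ Cartier. Then the numbers $\vol(K_Y+\Gamma+M)$ satisfy the DCC.
\end{enumerate}
\end{theorem}

\section{Subadjunction along LC centers}\label{s:sub}

We adapt to non-effective boundaries the adjunction for quasi-log varieties of \cite{Amb03,Fuj17,Fuj22}.

Let $(Z,B)$ be an LC pair. Fix a log resolution $Y_0$ on which the preimages of the LC centers are divisors, forming an SNC divisor together with the boundary. Let $G\geq0$ be a $\Q$-Cartier divisor on $Z$ containing no LC center. Choose $f\colon Y\to Y_0\to Z$ such that the total transforms of all these divisors and of $G$ have SNC support, with $Y\to Y_0$ an isomorphism over $Z\setminus\supp G$. Write
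$$K_Y+B_Y=f^*(K_Z+B),\qquad \Lambda_G=\lceil-B_Y^{<1}-f^*G\rceil,\qquad\Lambda=\lceil-B_Y^{<1}\rceil\geq0.$$
No component of $B_Y^{=1}$ lies in $f^*G$ or is exceptional over $Y_0$.

For a possibly empty union $W$ of LC centers, let $Y_W$ be the sum of the components of $B_Y^{=1}$ mapped into $W$. An LC center of $(Y,B_Y)$ mapped into $W$ lies in a component of $f^{-1}(W)$. By the SNC condition this is one of the components of $B_Y^{=1}$ which cut it out. Thus
\begin{equation}\label{eq:star}
\text{every LC center of $(Y,B_Y)$ mapped into $W$ lies in $Y_W$.}
\end{equation}
In particular $Y_W$ maps onto $W$. We define
$$\cF_W(G)=f_*\cO_Y(\Lambda_G-Y_W),\qquad\cF_Z(G)=0,$$
and we omit $G$ when it is zero. The divisor $\Theta_W=B_Y^{=1}-Y_W+\{B_Y+f^*G\}$ has coefficients in $[0,1]$, and
\begin{equation}\label{eq:theta}
\Lambda_G-Y_W=K_Y+\Theta_W-f^*(K_Z+B+G).
\end{equation}
By \eqref{eq:star}, the strata of $(Y,\Theta_W)$ map onto strata of $(Z,B)$ not contained in $W$. So Theorem \ref{t:AF} gives the following.

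\begin{lemma}\label{l:van}
\begin{enumerate}[(i)]
\item No nonzero local section of $R^1f_*\cO_Y(\Lambda_G-Y_W)$ is supported in $W$.
\item Let $L$ be Cartier. If $L-(K_Z+B)$ is nef, and big on every stratum not contained in $W$, then $H^1(Z,\cF_W\otimes\cO_Z(L))=0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:sub}
Let $V\not\subseteq W$ be a stratum such that every LC center strictly contained in $V$ lies in $W$. Put $\cG(G)=\cF_W(G)/\cF_{W\cup V}(G)$.
\begin{enumerate}[(i)]
\item $\cG(G)$ is a torsion-free $\cO_V$-module, and the class of $1$ in its generic stalk is nonzero. It has rank one if $B$ is effective near the generic point of $V$.
\item Suppose the rank is one, and embed $\cG(G)$ in $\C(V)$ by means of this class. There are a resolution $\mu\colon V'\to V$, a $\Q$-divisor $B'$ with SNC support and coefficients at most $1$, and a nef $\Q$-divisor $M'$, all independent of $G$, such that $\mu(B'^{=1})\subseteq W$ and
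$$K_{V'}+B'+M'\sim_\Q\mu^*(K_Z+B),\qquad\cG(G)=\mu_*\cJ(B'+\mu^*G).$$
\end{enumerate}
\end{lemma}

\begin{proof}
If $V=Z$, take $V'=Y_0$, $B'=B_{Y_0}$ and $M'=0$. Otherwise let $T=Y_{W\cup V}-Y_W$. This is the sum of the components $T_j$ of $B_Y^{=1}$ with image $V$. By \eqref{eq:star} it is nonzero, and every stratum of $(Y,\Theta_W)$ contained in $T$ dominates $V$. By Lemma \ref{l:van}(i), applied to $W\cup V$,
$$\cG(G)=f_*\cO_T(\Lambda_G-Y_W).$$
This sheaf is torsion-free on $V$, and it is generically equal to $f_*\cO_T(\Lambda)\supseteq f_*\cO_T$. If $B$ is effective near the generic point of $V$, then $\cF_W(G)=\cO_Z$ there. This proves (i).

Suppose the rank is one. The maps $T_j\to V$ lift to the normalization $V^\nu$, and the lifts agree on the intersections, because these dominate $V$. The resulting map $g\colon T\to V^\nu$ satisfies $g_*\cO_T=\cO_{V^\nu}$. Theorem \ref{t:cbf} applies with $B_T=(B_Y-T)|_T$ and gives $V'$, $B'$ and $M'$. By \eqref{eq:disc} they can be computed on $Y_0$, so they do not depend on $G$. Formula \eqref{eq:disc} also shows that $A_{B'}\geq0$. If $A_{B'}(F)=0$, the center of $F$ on $V$ is the image of a stratum of $(Y,B_Y)$, so it lies in $W$.

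Let $\phi\in\C(V)^*$. As a rational section of $\cO_T(\Lambda_G-Y_W)$, it is regular over the generic point of $V$, and hence at the generic points of the double locus of $T$. Since $T$ is $S_2$, the function $\phi$ is a local section of $\cG(G)$ if and only if
\begin{equation}\label{eq:vert}
\ord_E(\phi)+A_T(E)-\ord_E(G)>0
\end{equation}
for the prime divisors $E$ on the $T_j$ which do not dominate $V$. In that case, by \eqref{eq:theta}, for any $E$ over $T_j$ the left side of \eqref{eq:vert} is at least the log discrepancy of $E$ for $(T_j,(\Theta_W-T_j)|_{T_j})$. The LC centers of this pair dominate $V$. So \eqref{eq:vert} holds for all $E$ over the $T_j$ which do not dominate $V$. By \eqref{eq:disc}, this is the condition defining $\mu_*\cJ(B'+\mu^*G)$.
\end{proof}

\section{LC logbig case: any dimension}\label{s:2b}

\begin{theorem}\label{t:bpf}
Let $(Z,B)$ be an LC pair, with $B$ not necessarily effective. Let $P$ be a nef $\Q$-Cartier divisor and let $W_0$ be a possibly empty union of LC centers. Suppose that:
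\begin{enumerate}[(i)]
\item $tP-(K_Z+B)$ is nef for some $t\in\Q$;
\item on some log resolution $f\colon Y\to Z$ we have $H^0(Y,mf^*P+\lceil-B_Y^{<1}\rceil)=H^0(Z,mP)$ for sufficiently divisible $m$;
\item $P|_{W_0}$ is semiample;
\item for every stratum $V\not\subseteq W_0$, either $P|_V$ is big, or $(tP-K_Z-B)|_V$ is big and $B$ is effective near the generic point of $V$.
\end{enumerate}
Then $P$ is semiample.
\end{theorem}

\begin{proof}
Replacing $t$ by $t+1$, we may assume that $tP-(K_Z+B)$ is big on all the strata not contained in $W_0$. Condition (ii) passes to higher log resolutions, so we can use the notation of Section \ref{s:sub}, with $G=0$. Throughout, $m>t$ is sufficiently divisible.

By Lemma \ref{l:van} the map $H^0(Y,mf^*P+\Lambda)\to H^0(Y_{W_0},mf^*P+\Lambda)$ is surjective. By (ii), every section of $mP$ on $W_0$ therefore extends to $Z$. Hence $\B(P)\cap W_0=\emptyset$.

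Suppose $\B(P)\neq\emptyset$, and let $V$ be minimal among the strata which meet it. Let $W$ be the union of $W_0$ and of the LC centers strictly contained in $V$. Then $W\cap\B(P)=\emptyset$, and $V\not\subseteq W$. Let $\cG=\cF_W/\cF_{W\cup V}$. By Lemma \ref{l:van}(ii), every section of $\cG\otimes\cO_Z(mP)$ lifts to
$$H^0(Z,\cF_W\otimes\cO_Z(mP))\subseteq H^0(Y,mf^*P+\Lambda)=H^0(Z,mP).$$
So these sections span at most a line in the generic stalk. If $P|_V$ is big they span the whole stalk, and $\cG$ has rank one. In the other case of (iv) the rank is one by Lemma \ref{l:sub}(i).

Take $\mu$, $B'$ and $M'$ as in Lemma \ref{l:sub}(ii), and put $P'=\mu^*P$. We have shown that
\begin{equation}\label{eq:lift}
H^0(V',mP'+\lceil-B'\rceil)\subseteq\mathrm{Im}\big(H^0(Z,mP)\to H^0(V',mP')\big).
\end{equation}
Moreover $Q=tP'-(K_{V'}+B')\sim_\Q\mu^*(tP-K_Z-B)+M'$ is nef and big. These properties, and the inclusion $\mu(B'^{=1})\subseteq W$, persist under crepant pullback to higher log resolutions. We finish by the Kawamata--Shokurov method.

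If $V\subseteq\B(P)$, then $V\cap W=\emptyset$, so $\lceil-B'\rceil\geq0$. By Shokurov's non-vanishing theorem \cite[Theorem 3.4]{KM98} the left side of \eqref{eq:lift} is nonzero, a contradiction.

Hence $V\not\subseteq\B(P)$. Choose $k$ such that the base locus of $|kP|$ is $\B(P)$. After blowing up $V'$, its base ideal pulls back to $\cO_{V'}(-F)$, where $F\neq0$ and $kP'-F$ is free. We may also assume that $Q-E_0$ is ample for some $E_0\geq0$ with arbitrarily small coefficients, and that the supports of $B'$, $E_0$ and $F$ form an SNC divisor. Note that $F$ is disjoint from $B'^{=1}$. After perturbing $E_0$, there is a rational $c>0$ such that
$$\Theta=B'+E_0+cF$$
has coefficient $1$ along one component $F_0$ of $F$, and coefficients less than $1$ along all the other prime divisors not in $B'^{=1}$.

For $m\geq t+ck$ the divisor
$$mP'-K_{V'}-\Theta=(m-t-ck)P'+(Q-E_0)+c(kP'-F)$$
is ample. By non-vanishing, the restriction of $mP'+\lceil-\Theta\rceil+F_0$ to $F_0$ has a nonzero section. By Kawamata--Viehweg vanishing this section extends to $V'$. Now $\lceil-\Theta\rceil+F_0\leq\lceil-B'\rceil$, and $F_0$ does not occur in $\lceil-\Theta\rceil+F_0$. Thus \eqref{eq:lift} gives a section of $mP$ which does not vanish on $\mu(F_0)\subseteq\B(P)$, a contradiction.
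\end{proof}

\begin{corollary}\label{c:2b}
Let $(X,\D)$ be a pair with $\D$ effective. Let $D$ be big, with $aD-(K_X+\D)$ nef for some $a\in\Q$. Let $f\colon Z\to X$ be birational and let $f^*D=P+N$ be a $\Q$-CKM Zariski decomposition. Suppose that $(Z,\D_Z-aN)$ is LC, and let $W_0$ be the union of its LC centers on which $P$ is not big. Then the following are equivalent:
\begin{enumerate}[(i)]
\item $R(X,D)$ is finitely generated;
\item $P$ is semiample;
\item $W_0=\emptyset$, or $P|_{W_0}$ is semiample.
\end{enumerate}
In particular Conjectures 2 and 2b hold.
\end{corollary}

\begin{proof}
As $P$ is nef and big, (i) and (ii) are equivalent \cite[Theorem 2.3.15]{Laz04}. Clearly (ii) implies (iii). For the converse put $B=\D_Z-aN$. Then $aP-(K_Z+B)=f^*(aD-K_X-\D)$ is nef. Every component of the negative part of $B$ is $f$-exceptional or lies in $N$. So, for sufficiently divisible $m$, a section of $mP+\lceil-B_Y^{<1}\rceil$ on a log resolution $Y$ belongs to $H^0(X,mD)=H^0(Z,mP)$. Thus Theorem \ref{t:bpf} applies.

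Finally, if $(X,\D)$ is LC and $a\geq0$, then $(Z,B)$ is LC and its LC centers are LC centers of $(Z,\D_Z)$. So $W_0=\emptyset$ in the situation of Conjecture 2b.
\end{proof}

\section{Structure of saturated algebras}\label{s:structure}

A saturated algebra is cut out by infinitely many valuations. To select the essential ones we use a form of the Shilov boundary of an ultrametric algebra (compare \cite{EM02}). We include a proof.

\begin{lemma}\label{l:shilov}
Let $\cH$ be a commutative monoid, written multiplicatively. Let $\cV$ be a nonempty set of homomorphisms $\cH\to(-\infty,+\infty]$ which is compact for pointwise convergence. Suppose that $\nu(f):=\min_{u\in\cV}u(f)$ is finite for all $f\in\cH$. Then there is a closed subset $\partial\subseteq\cV$ such that:
\begin{enumerate}[(i)]
\item $\nu(f)=\min_{u\in\partial}u(f)$ for all $f\in\cH$;
\item for every open set $\Omega\subseteq\cV$ meeting $\partial$ there is $r\in\cH$ with $\inf_{u\notin\Omega}u(r)>\nu(r)$.
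\end{enumerate}
\end{lemma}

\begin{proof}
By compactness and Zorn's lemma there is a minimal closed set $\partial$ satisfying (i). Let $u_0\in\partial\cap\Omega$. There are $f_1,\dots,f_p$, with $p\geq1$ and $u_0(f_i)<\infty$, and finitely many $g_j$ with $u_0(g_j)=\infty$, such that
$$\Omega_\eta=\{u\in\cV : |u(f_i)-u_0(f_i)|<\eta,\ u(g_j)>1/\eta\text{ for all }i,j\}$$
lies in $\Omega$ for small $\eta$. By minimality there is $h\in\cH$ such that the function $\bar h(u)=u(h)-\nu(h)\geq0$ has no zero on $\partial\setminus\Omega_\eta$. For a large integer $k$ the inequalities
$$u(f_i)+k\bar h(u)\geq u_0(f_i)-\eta,\qquad u(g_j)+k\bar h(u)\geq1/\eta$$
hold on $\partial$. By (i), applied to $f_ih^k$ and $g_jh^k$, they hold on $\cV$.

Put $r=h^{3pk}f_1\cdots f_p$, and suppose $u(r)=\nu(r)$. Comparing $u$ with a zero of $\bar h$ in $\partial\cap\Omega_\eta$, we get
$$3pk\,\bar h(u)+\sum_i\big(u(f_i)-u_0(f_i)\big)\leq p\eta.$$
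The previous inequalities now give $k\bar h(u)\leq\eta$, and then
$$-2\eta\leq u(f_i)-u_0(f_i)<3p\eta,\qquad u(g_j)\geq1/\eta-\eta.$$
So $u\in\Omega$ if $\eta$ is small. By compactness, $r$ satisfies (ii).
\end{proof}

The use of Diophantine approximation in the next proof goes back to Shokurov's treatment of saturated algebras on curves \cite{Sho03}.

\begin{theorem}\label{t:structure}
Let $(X,\D)$ be LC, with $\D$ effective, and suppose that $M=aD-(K_X+\D)$ is nef, with $a>0$. A big subalgebra $R\subseteq R(X,D)$ is saturated if and only if there are finitely many prime divisors $E_i$ over $X$ and rational numbers $t_i>0$, with $A_\D(E_i)+at_i\leq1$, such that
$$R_m=\{f\in H^0(X,mD) : \ord_{E_i}(f)\geq mt_i\text{ for all }i\}$$
for sufficiently divisible $m$.
\end{theorem}

\begin{proof}
If $R$ has this form, then $\sigma(E_i)\geq t_i$. For $m\geq a$, condition \eqref{eq:sat} gives
$$\ord_{E_i}(f)\geq mt_i-\theta(A_\D(E_i)+at_i)>mt_i-1.$$
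When $mD$ is Cartier and the $mt_i$ are integers this forces $f\in R_m$. So $R$ is saturated.

Conversely, let $R$ be saturated. After truncating, $D$ is Cartier, there is $0\neq s_0\in R_1$, and in every positive degree $R$ contains the rational sections satisfying \eqref{eq:sat}. For a nonzero rational section $f$ of $mD$, with $m\in\Z$, put $\deg f=m$ and
$$w_E(f)=\ord_E(f)-m\sigma(E).$$
Let $Y\to X$ be a log resolution of $(X,\D)$, with crepant boundary $\D_Y$.

\smallskip
\emph{Step 1. A compact space.}
Since $R$ is big, every $g\in\C(X)$ satisfies an equation $r_0g^e+\dots+r_e=0$ with $r_i\in R_m$, $m>0$ and $r_0\neq0$. Then $r_0g$ is integral over $R$, so $w_E(r_0g)\geq0$ for all $E$, and $r_0g\in R_m$. Thus every rational function is a ratio of elements of $R$.

Let $G\geq\dv(s_0)+\supp\D_Y$ be a very ample divisor on $Y$, and let the $g_i\in\C(X)$ be a basis of $H^0(Y,G)$. Choose a common denominator $0\neq s\in R_d$, with $d>0$, so that all $sg_i$ lie in $R_d$. Since $\min_i\ord_E(g_i)=-\ord_E(G)$, we obtain for all $E$
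\begin{equation}\label{eq:s}
\sigma(E)\leq\ord_E(G)\leq w_E(s)\leq\ord_E(s)\leq(1+d)\,w_E(s).
\end{equation}

Let $\cH$ be the monoid of nonzero rational sections of the $mD$, $m\in\Z$, which are regular on $Y\setminus\dv(s)$. By \eqref{eq:s}, for $f\in\cH$ there is a constant $C_f$ with $w_E(f)\geq-C_fw_E(s)$ for all $E$. In particular $w_E\geq0$ on $\cH$ if $w_E(s)=0$. If $w_E(s)>0$, put $u_E=w_E/w_E(s)$. Put also $u_\infty=\deg/d$. The closure $\cV$ of the set of all these homomorphisms $\cH\to(-\infty,+\infty]$ is compact, and $u(s)=1$ for all $u\in\cV$.

Let $\nu$ and $\partial$ be as in Lemma \ref{l:shilov}. For $u\in\partial\setminus\{u_\infty\}$ define
$$\alpha(u)=\sup_{\Omega\ni u}\ \inf_{u_E\in\Omega}\frac{A_R(E)}{w_E(s)}\in[0,+\infty],$$
where $\Omega$ runs over the open neighborhoods of $u$.

\smallskip
\emph{Step 2. Such a $u$ takes no value in $(-\alpha(u),0)$.}
Suppose $-\alpha(u)<u(g)<0$. There are $\eta>0$, numbers $0<c<c'<\alpha(u)$, and an open neighborhood $\Omega$ of $u$, with $u_\infty\notin\Omega$, such that
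$$-c+\eta<u'(g)<-\eta\ \text{ for }u'\in\Omega,\qquad A_R(E)\geq c'w_E(s)\ \text{ for }u_E\in\Omega.$$
Take $r$ as in Lemma \ref{l:shilov}(ii). By Dirichlet's theorem there are arbitrarily large integers $l$, and integers $k$, with $|l\nu(r)-k|<\eta$. Put $f=g\,r^ls^{-k}$.

If $l$ is large, then $u'(f)>0$ for all $u'\notin\Omega$. In particular $\deg f>0$. For $u'\in\Omega$ we have $u'(f)>-c$. Therefore $w_E(f)\geq-(c/c')A_R(E)$ for all $E$. By saturation $f\in R$, so $\nu(f)\geq0$. But a point $u'$ with $u'(r)=\nu(r)$ lies in $\Omega$ and satisfies $u'(f)<0$, a contradiction.

\smallskip
\emph{Step 3. The points of $\partial$.}
Let $u\in\partial\setminus\{u_\infty\}$ and $\alpha=\alpha(u)$. Step 2, applied to $s^{-1}$, gives $\alpha\leq1$. Choose a net of divisors $E_i$ with $u_{E_i}\to u$ such that the valuations $v_i=\ord_{E_i}/w_{E_i}(s)$ satisfy $A_R(v_i)\to\alpha$.

If $\alpha=0$, then $\sigma(v_i)\to0$, because $a>0$. Hence $u(f)\geq0$ for every regular section $f$.

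Suppose $\alpha>0$. We use the following facts from \cite[Sections 5 and 6]{JM12}. The log discrepancy $A_Y$ of $(Y,0)$ extends to a lower semicontinuous function, with values in $[0,+\infty]$, on the real valuations of $\C(Y)$. It satisfies $A_Y(v)=A_{Y'}(v)+v(K_{Y'/Y})$ for smooth models $Y'\to Y$. Finally, the function $\sigma$, defined by the same formula for all valuations, is continuous on the sets where $A_Y$ is bounded.

By \eqref{eq:s} we have $A_Y(v_i)\leq A_R(v_i)+v_i(G)\leq A_R(v_i)+1$, so we may assume that the $A_Y(v_i)$ are bounded. Then $v_i(Q)\leq A_Y(v_i)/\lct(Q)$ is bounded for every effective divisor $Q$ on $Y$. A subnet therefore converges to a real valuation $v$, and
$$u(f)=v(f)-\deg(f)\sigma(v),\qquad A_Y(v)-v(\D_Y)+a\sigma(v)\leq\alpha.$$

The set $u(\cH)$ is a subsemigroup of $\R$ which contains $\pm1$ and misses $(-\alpha,0)$. It contains no irrational number, for otherwise it would be dense. So it is a subgroup of $\Q$, and then it equals $\gamma\Z$ for some $\gamma\geq\alpha$. Every nonzero rational function is a ratio of elements of $\cH$ of equal degree, so $v$ takes values in $\gamma\Z$. It is nontrivial, since $v(s)\geq1$.

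As long as the center of $v$ on a smooth model has codimension at least $2$, blowing it up and resolving lowers the log discrepancy by at least $\gamma$. Since $A_Y(v)<\infty$, the center eventually becomes a divisor. Hence $v=\lambda\ord_E$ for some $E$, with $\lambda\in\gamma\Z$. Also $\lambda\sigma(E)=v(s_0)-u(s_0)\in\gamma\Z$. Thus $\sigma(E)$ is rational, and its denominator $q(E)$ satisfies
$$\lambda/q(E)\geq\gamma\geq\alpha\geq\lambda A_R(E).$$

Let $\cE$ be the set of prime divisors $E$ over $X$ with $\sigma(E)\in\Q_{>0}$ and $q(E)A_R(E)\leq1$. Let $0\neq f\in H^0(X,mD)$, with $m>0$, satisfy $w_E(f)\geq0$ for all $E\in\cE$. We have just seen that then $u(f)\geq0$ for all $u\in\partial$. By Lemma \ref{l:shilov}(i), $w_E(f)\geq0$ for every $E$, and so $f\in R_m$. Therefore
\begin{equation}\label{eq:E}
R_m=\{f\in H^0(X,mD) : \ord_E(f)\geq m\sigma(E)\text{ for all }E\in\cE\}.
\end{equation}

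\smallskip
\emph{Step 4. Finiteness.}
Let $\ell(K_X+\D)$ be Cartier, and let $E\in\cE$, with $\sigma(E)=p/q$ in lowest terms. If $A_\D(E)>0$, then $q\leq\ell$, and there are finitely many possibilities for $A_R(E)$. If $A_\D(E)=0$, then $A_R(E)=ap/q$ with $p\leq1/a$. Hence the numbers $1-A_R(E)\in[0,1)$, for $E\in\cE$, form a DCC set.

For a finite set $\cS\subseteq\cE$, let $R^\cS\supseteq R$ be the algebra defined by the conditions in \eqref{eq:E} with $E\in\cS$. Let $g\colon Y'\to X$ be a log resolution on which $\cS$ appears, and put $N=\sum_{E\in\cS}\sigma(E)E$. Let $\Gamma$ have coefficient $1-A_R(E)$ along $E\in\cS$, coefficient $1$ along the other exceptional divisors, and the coefficients of $\D$ elsewhere. We may assume that $\Gamma$ has SNC support. Then
$$K_{Y'}+\Gamma+g^*M=a(g^*D-N)+F,$$
where $F\geq0$ is exceptional and has no component in $\cS$. Thus $\vol(K_{Y'}+\Gamma+g^*M)=a^{\dim X}\vol(R^\cS)$. By Theorem \ref{t:mmp}(iv) we can choose $\cS$ with $\vol(R^\cS)$ minimal.

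Let $E\in\cE\setminus\cS$, and choose $Y'$ so that $E$ also appears on it. The big divisor $L=g^*D-N$ satisfies $\vol(L-\sigma(E)E)=\vol(L)$. By \cite[Theorem A]{FKL16}, subtracting an effective divisor from a big one without changing the volume does not change the sections of any multiple. So $R^{\cS\cup\{E\}}=R^\cS$. As $E$ was arbitrary, \eqref{eq:E} gives $R=R^\cS$, which has the required form.
\end{proof}

\section{Nef anticanonical case}\label{s:zero}

If $a=0$, then $D$ is not an adjoint divisor. To turn it into one we need a section of $R$ which can be added to the boundary.

\begin{theorem}\label{t:zero}
Let $(X,\D)$ be LC, with $\D$ effective and $M=-(K_X+\D)$ nef. Let $R\subseteq R(X,D)$ be logbig and saturated for $a=0$. Then some $s\in R_m$, with $m>0$, vanishes identically on no LC center of $(X,\D)$.
\end{theorem}

\begin{proof}
After truncating, $D$ is Cartier and saturation holds in all positive degrees. There are finitely many LC centers, so it is enough to find a section which does not vanish on a given minimal one, say $V_0$.

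List the strata as $V_0,V_1,\dots,V_r=X$, in such a way that each comes after those it contains, and put $W_i=V_0\cup\dots\cup V_{i-1}$. Since $\D\geq0$, Lemma \ref{l:sub} applies to $V_i$ and $W_i$. It gives sheaves $\cG_i(G)$, resolutions $\mu_i\colon V_i'\to V_i$, and divisors $B_i'$, $M_i'$ with
$$-(K_{V_i'}+B_i')\sim_\Q M_i'+\mu_i^*M.$$

\smallskip
\emph{Step 1. Constants.}
Choose $\delta\in(0,1)$ as in Lemma \ref{l:psi} for all the $V_i'$. The effective $\Q$-divisors $\Psi\sim_\Q\mu_i^*(D-\delta H)$ have bounded degree, hence bounded multiplicities. So there is a rational $\gamma\in(0,1]$ such that $(V_i',\{B_i'\}+\gamma\Psi)$ is KLT for all $i$ and all such $\Psi$. Let $n=\dim X$, fix an integer $m>n/\delta$, and put
$$t_0=m(1+\delta),\qquad\tau_i=\gamma\Big(1-\frac m{t_{i-1}}\Big),\qquad t_i=m+\tau_i\delta\qquad(1\leq i\leq r).$$
Then $0<\tau_i<1$ and $t_0>t_1>\dots>t_r>m$. Fix $\eps\leq\delta$ with $m\eps<\tau_i\delta$ for all $i$.

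Now let $\cS$ be any finite set of prime divisors over $X$. The constants above do not depend on it. Take $k>t_0$ sufficiently divisible, and let $\fa$ and the divisors $\Psi_i$ on $V_i'$ be given by Lemma \ref{l:psi}. Let $kG$ be the divisor of a general element of $R(\cS,\eps)_k$. It contains no LC center. By Lemma \ref{l:sub} and \cite[Proposition 9.2.26]{Laz04},
$$\cG_i(tG)=\mu_{i*}\cJ(B_i';\fa^{t/k})\qquad\text{for }0\leq t\leq t_0.$$

\smallskip
\emph{Step 2. For $i\geq1$ the natural map}
$$H^1\big(\cG_i(t_{i-1}G)\otimes\cO_X(mD)\big)\longrightarrow H^1\big(\cG_i(t_iG)\otimes\cO_X(mD)\big)$$
\emph{is zero.}
Put $\cJ_i=\cJ(B_i'+\tau_i\Psi_i;\fa^{(m-\tau_i)/k})$. We claim that
$$\cJ(B_i';\fa^{t_{i-1}/k})\subseteq\cJ_i\subseteq\cJ(B_i';\fa^{t_i/k}).$$
Write $\varphi(F)=\ord_F(\fa)/k$. The second inclusion holds because $\ord_F(\Psi_i)\geq(1+\delta)\varphi(F)$. For the first, let $g$ be a local section of the left side, and put $x(F)=\ord_F(g)+A_{B_i'}(F)$. Then $x(F)>t_{i-1}\varphi(F)$. Also $g$ is a section of $\cO(\lceil-B_i'\rceil)$, so $x(F)\geq A_{\{B_i'\}}(F)>\gamma\ord_F(\Psi_i)$. A convex combination of these two inequalities gives $x(F)>m\varphi(F)+\tau_i\ord_F(\Psi_i)$, and the claim follows.

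The sheaf $\fa\otimes\cO_X(k(D+\eps H))$ is globally generated, and on $V_i'$
$$mD-(K_{V_i'}+B_i'+\tau_i\Psi_i)-(m-\tau_i)(D+\eps H)\sim_\Q M_i'+M+\big(\tau_i\delta-(m-\tau_i)\eps\big)H$$
is nef and big. By Nadel vanishing $H^1(V_i',\cJ_i\otimes\cO(mD))=0$. By the Leray spectral sequence $H^1(V_i,\mu_{i*}\cJ_i\otimes\cO(mD))=0$ as well, and our map factors through this group.

\smallskip
\emph{Step 3. A section on $V_0$.}
For every integer $j\leq n$ the divisor
$$mD-jH-(K_{V_0'}+B_0'+m\Psi_0)\sim_\Q M_0'+M+(m\delta-j)H$$
is nef and big on $V_0'$. Hence $h^0(\cJ(B_0'+m\Psi_0)\otimes\cO(mD-jH))$ is given, for $j\leq n$, by a polynomial in $j$ of degree at most $n$. It is positive for $j\ll0$. So it is positive for some $j\in\{0,\dots,n\}$, and then also for $j=0$. Since $\cJ(B_0'+m\Psi_0)\subseteq\cJ(B_0';\fa^{t_0/k})$, the sheaf $\cG_0(t_0G)\otimes\cO_X(mD)$ has a nonzero section.

\smallskip
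\emph{Step 4. Lifting.}
Put $\mathcal Q_i(t)=\cF_\emptyset(tG)/\cF_{W_i\cup V_i}(tG)$. Then $\mathcal Q_0(t)=\cG_0(tG)$ and $\mathcal Q_r(t)=\cF_\emptyset(tG)\subseteq\cO_X$. The exact sequences
$$0\to\cG_i(tG)\to\mathcal Q_i(t)\to\mathcal Q_{i-1}(t)\to0$$
are compatible with decreasing $t$. By Step 2, the image in $\mathcal Q_{i-1}(t_i)\otimes\cO_X(mD)$ of a section of $\mathcal Q_{i-1}(t_{i-1})\otimes\cO_X(mD)$ lifts to $\mathcal Q_i(t_i)\otimes\cO_X(mD)$. Starting from Step 3, we obtain a section $s$ of $\cF_\emptyset(t_rG)\otimes\cO_X(mD)$ with $s|_{V_0}\neq0$. By \eqref{eq:theta}, $\ord_E(s)+A_\D(E)\geq t_r\ord_E(G)$ for all $E$. Thus
\begin{equation}\label{eq:final}
\ord_E(s)\geq t_r\sigma(E)-A_\D(E)\qquad\text{for all }E\in\cS.
\end{equation}

The subspaces of $H^0(X,mD)$ defined by \eqref{eq:final} decrease as $\cS$ grows, so they stabilize. For large $\cS$ our section therefore satisfies \eqref{eq:final} for every $E$. With $\theta=m/t_r<1$ we get
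$$\ord_E(s)\geq\theta\ord_E(s)\geq m\sigma(E)-\theta A_\D(E)$$
for all $E$. By saturation $s\in R_m$.
\end{proof}

\section{Finite generation via MMP}\label{s:mmp}

\begin{theorem}\label{t:main}
Let $(X,\D)$ be LC, with $\D$ effective, and suppose that $M=aD-(K_X+\D)$ is nef for a rational $a\geq0$. Let $R\subseteq R(X,D)$ be a logbig saturated subalgebra. Then there are a birational morphism $f\colon Z\to X$ and a decomposition $f^*D=P+N$ into $\Q$-Cartier divisors, with $P$ semiample and $N$ effective, such that $R_m=H^0(Z,mP)$ for sufficiently divisible $m$. In particular $R$ is finitely generated.
\end{theorem}

\begin{proof}
\emph{Step 1. Reduction to $a=1$.}
Suppose $a=0$. Take $s\in R_m$ as in Theorem \ref{t:zero} and put $G=\frac1m\dv(s)$. Choose a rational $a'>0$ such that $(X,\D+2a'G)$ is LC, and let $\D'=\D+a'G$. Then $a'D-(K_X+\D')\sim_\Q M$, and
$$\tfrac12A_\D\leq A_{\D'}\leq A_{\D'}+a'\sigma\leq A_\D.$$
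So $R$ is still saturated and logbig with respect to $\D'$ and $a'$. We may thus assume $a>0$. After truncating and rescaling the degrees, $a=1$ and $D=K_X+\D+M$.

\smallskip
\emph{Step 2. A complete ring.}
Let $E_i$ and $t_i$ be as in Theorem \ref{t:structure}. By \cite[Lemma 4.5]{BZ16} there is a $\Q$-factorial model $\pi\colon Y\to X$ on which the $E_i$ appear and whose crepant boundary $\D_Y$ is effective. We have $N_0:=\sum t_iE_i\leq\D_Y$. Let $h\colon(X_1,\D_1)\to X$ be the log canonical model of $(Y,\D_Y-N_0)$ over $X$, given by Theorem \ref{t:mmp}(i). It is an isomorphism over $X\setminus\pi(\supp N_0)$. In sufficiently divisible degrees, $R$ is the section ring of $K_{X_1}+\D_1+h^*M$.

We regard $(X_1,\D_1+h^*M)$ as a generalized LC pair. Let $X'$ be obtained from it by a DLT blow-up or by steps of an MMP, or both, and let $D'$ be its generalized log canonical divisor. On a common resolution of $X$ and $X'$ we have $D=D'+F'$, with $F'\geq0$ and $R_m=H^0(X',mD')$. Consequently, for every $E$,
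\begin{equation}\label{eq:model}
\sigma(E)=\ord_E(F')+\sigma_E(D'),\qquad A'(E)=A_\D(E)+\ord_E(F'),
\end{equation}
where $A'$ is the generalized log discrepancy on $X'$.

\smallskip
\emph{Step 3. A minimal model.}
On a $\Q$-factorial DLT blow-up of $(X_1,\D_1)$, run the MMP for the generalized pair with scaling of a general ample divisor $C$. Denote the models by $Y_i$, their generalized log canonical divisors by $D_i$, and the scaling numbers by $\lambda_i$. Suppose the sequence is infinite. Then $\lambda_i\to0$, since otherwise it would be an infinite MMP with scaling for a KLT pair with big boundary \cite{BCHM10}, \cite[Lemma 4.4]{BZ16}. The number of LC centers drops at every step which is not an isomorphism at the generic point of one of them. So there is no such step after some $i_0$.

Let $i\geq i_0$, let $T$ be an LC center on $Y_i$, and let $E$ be a divisor with center $T$ and generalized log discrepancy $0$. For $j\geq i$ the divisor $D_j+\lambda_jC_j$ is nef and big. The map $Y_i\dashrightarrow Y_j$ is $(D_i+\lambda_jC_i)$-nonpositive and is an isomorphism at the generic point of $T$. Hence $\sigma_E(D_i+\lambda_jC_i)=0$, and in the limit $\sigma_E(D_i)=0$. By \eqref{eq:model} we get $A_R(E)=0$. So the center $V$ of $E$ on $X$ satisfies $\vol_V(R)>0$.

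Apply Lemma \ref{l:abundant}, with $S=E$, on a common resolution on which $E$ appears. It shows that $D_i|_T$ is abundant, because $\kappa$ and $\kappa_\sigma$ are invariant under surjective pullback. As $D_i$ is big, it is log abundant for all $i\geq i_0$. This contradicts Theorem \ref{t:mmp}(ii). Therefore the MMP terminates. By Theorem \ref{t:mmp}(iii) there is an MMP $X_1\dashrightarrow X'$ with $D'$ nef.

\smallskip
\emph{Step 4. Semiampleness.}
Let $f\colon Z\to X$ be the normalized graph of $X\dashrightarrow X'$. Let $P$ be the pullback of $D'$, and put $N=f^*D-P\geq0$ and $B=\D_Z-N$. Since $P$ is nef and big, \eqref{eq:model} gives $\sigma(E)=\ord_E(N)$ and $A_B=A_R=A'$. Thus $(Z,B)$ is LC, and $P-(K_Z+B)=f^*M$ is nef.

Let $A_B(E)=0$, and let $V$ be the center of $E$ on $X$. Then $\vol_V(R)>0$. By Lemma \ref{l:abundant} we have $V\not\subseteq\pi(\supp N_0)$, so $h$ is an isomorphism over the generic point of $V$. The generalized log discrepancy of $E$ is $0$ throughout $X_1\dashrightarrow X'$. By the negativity lemma, as in \cite[Lemma 3.38]{KM98}, each step is an isomorphism at the generic point of the center of $E$. Hence $f$ is an isomorphism over the generic point of $V$. By Lemma \ref{l:abundant}, $P$ is big on the center of $E$ on $Z$. So $P$ is logbig for $(Z,B)$.

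Finally, let $\widetilde Z$ be a log resolution of $(Z,B)$, and let $\Lambda=\lceil-B_{\widetilde Z}^{<1}\rceil$. For small $\eta>0$ the pair $(\widetilde Z,B_{\widetilde Z}+(1+\eta)\Lambda)$ is LC. Thus $\ord_E(\Lambda)\leq A_R(E)/(1+\eta)$ for all $E$. A section of $mP+\Lambda$, viewed as a rational section of $mD$, therefore satisfies \eqref{eq:sat}. So it lies in $R_m=H^0(Z,mP)$. By Theorem \ref{t:bpf}, with $W_0=\emptyset$, the divisor $P$ is semiample.
\end{proof}

\begin{corollary}\label{c:complete}
Theorem \ref{i:2} holds. If $a>0$, its hypothesis is needed only for the centers of the divisors $E$ with $A_\D(E)=\sigma_E(D)=0$.
\end{corollary}

\begin{proof}
The ring $R(X,D)$ is saturated, and it is logbig by Lemma \ref{l:complete}.
\end{proof}

\section{Other hypotheses}\label{s:other}

When a minimal model is available, $D$ need not be big, and the positivity on each stratum may come from $P$, from $M$, or from their sum.

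\begin{theorem}\label{t:other}
Let $(X,\D)$ be LC, with $\D$ effective. Let $M$ be a nef $\Q$-Cartier divisor and put $D=K_X+\D+M$. Suppose that an MMP for $(X,\D+M)$ ends with a minimal model $X'$. Let $f\colon Z\to X$ be the normalized graph of $X\dashrightarrow X'$, and let $f^*D=P+N$ be the induced $\Q$-CKM Zariski decomposition. Let $W_0$ be the union of the strata of $(Z,\D_Z-N)$ on which $P+f^*M$ is not big. Then $P$ is semiample if and only if $W_0=\emptyset$ or $P|_{W_0}$ is semiample.
\end{theorem}

\begin{proof}
We may assume $W_0\neq Z$. Put $B=\D_Z-N$. As in Step 4 of the previous proof, $X\dashrightarrow X'$ is an isomorphism at the generic point of the center of every $E$ with $A_B(E)=0$. Hence $B$ is effective near the generic point of every stratum of $(Z,B)$. We have $2P-(K_Z+B)=P+f^*M$, and condition (ii) of Theorem \ref{t:bpf} holds as in the proof of Corollary \ref{c:2b}. So that theorem applies.
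\end{proof}

\begin{remark}
By \cite[Theorem A]{TX24}, the result announced in \cite{OAI26b} provides such an MMP whenever $D$ is pseudoeffective. By Step 2 of the proof of Theorem \ref{t:main}, which does not use logbigness, Theorem \ref{t:other} then gives a criterion for the finite generation of every big saturated subalgebra with $a>0$. Together with \cite{OAI26a}, the same step shows that for $a>0$ and $M=0$ all these algebras are finitely generated. This remark is the only place where we rely on the two preprints.
\end{remark}

\section{Examples}\label{s:ex}

\begin{example}\label{e:cone}
The hypothesis of Theorem \ref{i:2} is strictly weaker than that of Conjecture 1. Take the projective cone over a smooth plane cubic, with vertex $v$. Let $X$ be its blow-up at a point $x$ of the section at infinity, and let $\D$ be the strict transform of that section. Then $K_X+\D\sim0$, and the LC centers are $\D$ and $v$. The divisor $D=\D$ is nef with $D^2=2$, so Theorem \ref{i:2} applies. However, $D$ is trivial on the strict transform of the ruling through $x$. Hence $v\in\B_+(D)$.
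\end{example}

\begin{example}
It is not enough that $D$ itself be logbig (compare the discussion in \cite{BH14a}). We start from Zariski's example. Let $X_0$ be the blow-up of $\mathbb P^2$ at $12$ very general points of a smooth cubic. Let $C\in|-K_{X_0}|$ be the strict transform of the cubic, and let $P_0$ be the sum of $C$ and the pullback of a line. Then $P_0$ is nef and big, and $P_0|_C$ has degree $0$ and is not torsion.

Let $\pi\colon X\to X_0$ be the blow-up of a point of $C$, with exceptional curve $E$, and let $\widetilde C$ be the strict transform of $C$. Put
$$\D=\widetilde C+\tfrac12E,\qquad D=\pi^*P_0+\tfrac12E.$$
The only LC center is $\widetilde C$, and $(D\cdot\widetilde C)=\frac12$. The divisor $D-(K_X+\D)\sim\pi^*P_0$ is nef. But $R(X,D)=R(X_0,P_0)$ is not finitely generated.
\end{example}

\begin{example}
Let $X=\mathbb P^1$ and let $\D=D=p$ be a point. Fix an irrational $\beta\in(0,1)$ and put
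$$R_m=\{s\in H^0(X,mD) : \ord_p(s)\geq m\beta\}.$$
This algebra is big and not finitely generated, and \textbf{B} holds for all $a\geq0$. For $a=0$ it is saturated, since $A_R(p)=0$, but $\vol_p(R)=0$. So Theorem \ref{t:structure} fails for $a=0$, and in that case the LC centers along which $\sigma$ is positive cannot be ignored in Theorem \ref{t:main}. For $a>0$ the algebra has no LC centers, so it is logbig. Thus saturation cannot be dropped from Theorem \ref{t:main} either.
\end{example}

\end{document}
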